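\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\qedsymbol}{$\sharp$}

\begin{document}
\title[Seshadri constants and gonality]{A short proof of Paoletti's bounds\\
for the gonality of space curves\\
and the restriction of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

An embedding of a curve often prevents it from carrying pencils of small
degree. The model is Noether's theorem: on a smooth plane curve, no pencil
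has smaller degree than the projection from one of its points. For a smooth
complete intersection in $\PP^3$ of type $(m,n)$, $m\ge n$, Lazarsfeld used
Bogomolov's instability theorem to show that $\gon(C)\ge m(n-1)$
(\cite{laz}, \S4). Sharper results are known for particular classes of
curves (\cite{ef}, \cite{hs}, \cite{hlu}).

A bound valid for every smooth space curve was found by Paoletti
(\cite{pa}). Let $C\subset\PP^3$ be a smooth irreducible complex curve of
degree $d$, with normal bundle $N$. On the blow up of $\PP^3$ along $C$, let
$H$ be the hyperplane class and $E$ the exceptional divisor. The
{\it Seshadri constant} of $C$ is
$$\epsilon(C)=\sup\{\eta\in\mathbf Q\mid H_\eta=H-\eta E\text{ is ample}\}.$$
Put
$$\delta_\eta=\eta\deg N-d,\qquad
\alpha_\eta=\min\{1,\sqrt d\,(1-\eta\sqrt d)\}.$$

\begin{thm}\label{thm:gon}
Let $0<\eta\le\epsilon(C)$. The inequality
$$\gon(C)\ge\min\Big\{\frac{\delta_\eta}{4\eta},\
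\alpha\Big(d-\frac\alpha\eta\Big)\Big\}$$
holds for $\alpha=\alpha_\eta$, and also for $\alpha=1$.
\end{thm}

Paoletti's theorem (\cite{pa}, Theorem 1.2) is the case
$\eta=\epsilon(C)$, $\alpha=\alpha_\eta$. He expected the bound with
$\alpha=1$ but left it open, and I do not know of an earlier proof. The
purpose of this note is to give a simpler argument, which yields both cases.
It covers his version for curves in $\PP^r$ as well (Theorem \ref{thm:r}).

Here is the idea. As in \cite{pa}, a pencil of degree $k$ defines a subsheaf
$\cF\subset\cO^2$ on the blow up. If $k$ is small, a negative twist
$\cF(xH-yE)$ has a section vanishing on a cycle $Z$ of codimension two. Set
$s=x-y\eta d$. Intersecting $Z$ with $H_\eta$ and with $H$ gives, respectively,
$$\eta k\ge s(\eta d-s)\qquad\text{and}\qquad x^2\ge y(y+1)d.$$
The first inequality is Paoletti's, and it reduces the problem to a lower
bound on $s$. He obtains that bound by a second construction: he shows that
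the destabilizing subsheaf of $\cF$ remains saturated in $\cO^2$, and studies
the resulting exact sequence. This leads to $x^2\ge y^2d$. The new observation
is that the cycle $Z$, which is already at hand, gives more in one line.

The existence of the section is deduced in \cite{pa} from Bogomolov's theorem
and the Mehta--Ramanathan restriction theorem, and in the account of the
method in \cite{laz} from a theorem of Miyaoka. We prove it directly, in
about a page. The whole proof of Paoletti's theorem thus rests on
Riemann--Roch, Serre duality and the Hodge index theorem for surfaces,
together with Bertini's theorem and basic intersection theory. It needs no
restriction theorem and no maximal destabilizing subsheaves.

The saving is greater for the second problem of \cite{pa}, the restriction to
$C$ of a stable bundle $\cE$. There the saturation step requires the
pull-back of $\cE$ to be stable on the blow up. For this reason Paoletti
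introduces and estimates a {\it stability constant}
$\gamma(C,\cE)\le\epsilon(C)$. Once that step is gone, so is the constant.

\begin{thm}\label{thm:res}
Let $\cE$ be a stable rank two bundle on $\PP^3$ with $c_1(\cE)=0$, and
suppose that $\cE|_C$ is not stable. For $0\le\eta\le\epsilon(C)$, the
inequality
$$c_2(\cE)\ge\min\Big\{\frac{\delta_\eta}4,\ \alpha(\eta d-\alpha)\Big\}$$
holds for every $\alpha\le\alpha_\eta$, and also for $\alpha=1$.
\end{thm}

Theorem 1.3 of \cite{pa} is the case $\eta=\gamma(C,\cE)$,
$\alpha=\min\{1,\sqrt d\,(\sqrt{3/4}-\eta\sqrt d)\}$. Both of our theorems
come from a single computation, Proposition \ref{prop:key}.

\section{\bf Preliminaries}

For a rank two bundle $\cF$ write $\Delta(\cF)=c_1(\cF)^2-4c_2(\cF)$; this
class is unchanged by twisting. Call a section {\it primitive} if it does not
vanish along any divisor. On a smooth variety, the zero scheme of a primitive
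section is empty or of codimension two, and it represents $c_2$.

The following is a form of Bogomolov's theorem (\cite{bo}; see \cite{mi} and
\cite{lan} for general versions in higher dimension). In the proof, the
surface case is the Riemann--Roch count of Bogomolov and Reid (\cite{re}),
followed by the discriminant argument of Abo, Lazarsfeld and Smith
(\cite{als}, \S3). The induction borrows from \cite{mr} the use of the
generic hyperplane section and of the Picard group of the incidence variety.
In our situation a single wedge product then finishes the job.

\begin{prop}\label{prop:section}
Let $X$ be a smooth, geometrically connected projective variety of dimension
$r\ge2$ over a field $K$ of characteristic zero. Let $L$ be an ample divisor
and $\cF$ a rank two bundle with $\Delta(\cF)\cdot L^{r-2}>0$. Then some
twist $\cF(D)$ with $c_1(\cF(D))\cdot L^{r-1}<0$ has a primitive section.
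\end{prop}

\begin{proof}
We may take $L$ very ample. Any nonzero section will do, since removing its
divisorial zeros can only lower the degree of the twist.

{\it The case $r=2$.} The bundle $W_n=S^{2n}\cF\otimes(\det\cF)^{-n}$ is
self-dual. If $u,v$ are the Chern roots of $\cF$, those of $W_n$ are $i(u-v)$
for $|i|\le n$, and $(u-v)^2=\Delta(\cF)$. Riemann--Roch and Serre duality give
$$h^0(W_n(-L))+h^0(W_n(K_X+L))\ge\tfrac13\Delta(\cF)\,n^3+O(n^2).$$
Fix a smooth curve $B\subset X$ with $(K_X+L-B)\cdot L<0$. As $\cF|_B$ is an
extension of line bundles, $W_n(K_X+L)|_B$ is filtered by $2n+1$ line bundles
of degree $O(n)$, and so has $h^0=O(n^2)$. Hence, for large $n$, either
$W_n(-L)$ or $W_n(K_X+L-B)$ has a nonzero section.

Nonzero sections of $(S^\ell\cF)(M)$ define the effective divisors of class
$\ell\xi+M$ on $\PP(\cF)$, where $\xi$ is the tautological class. Give this
class the weight $(\ell c_1(\cF)+2M)\cdot L$. We have just found an effective
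divisor of negative weight. Weight is additive, so some prime component has
negative weight; let $\ell\xi+M$ be its class. Then $\ell\ne0$, for otherwise
$M$ would be effective with $M\cdot L<0$. Over $K(X)$ the component is given
by an irreducible binary form of degree $\ell$. If $\ell\ge2$, the
discriminant of this form is a nonzero global section of
$$(\det\cF)^{\ell(\ell-1)}\big((2\ell-2)M\big).$$
This is impossible, because $(\ell-1)(\ell c_1(\cF)+2M)\cdot L<0$. So
$\ell=1$, and we take $D=M$.

{\it The case $r\ge3$.} Let $P=|L|$ and
$Y=\{(p,S)\in X\times P\mid p\in S\}$. Since $Y\to X$ is a projective bundle,
$\Pic Y=\Pic X\oplus\mathbf Z\,\cO_P(1)$. By Bertini's theorem and induction
on $r$, the proposition applies to the generic fibre of $Y\to P$, over the
field $K(P)$. View the resulting section as a rational section of a twist of
$\cF$ on $Y$, and remove its divisorial zeros and poles. None of these meets
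the generic fibre. We obtain a primitive section $\sigma$ of
$\cF(D)\boxtimes\cO_P(j)$ on $Y$, where $j\ge0$ and
$c_1(\cF(D))\cdot L^{r-1}<0$. It remains to see that $j=0$, for then $\sigma$
comes from $X$.

On the integral variety $Y\times_XY$, consider the section
$\sigma(p,S)\wedge\sigma(p,S')$ of $\det(\cF(D))\boxtimes\cO(j,j)$. The
generic fibre $S\cap S'$ over $P\times P$ has dimension $r-2\ge1$, and on it
this line bundle has degree $c_1(\cF(D))\cdot L^{r-1}<0$. So the wedge product
is zero. Now on the generic fibre of $Y\to X$, the section $\sigma$ is a pair
of forms $G_1,G_2$ of degree $j$ over $K(X)$ with no common factor. We have
shown that $G_1(S)G_2(S')=G_2(S)G_1(S')$ identically. Thus $G_1$ and $G_2$ are
linearly dependent over $K(X)$, which forces $j=0$.
\end{proof}

\section{\bf Seshadri constants and intersection numbers}

From now on $C\subset\PP^r$, $r\ge3$, is a smooth irreducible complex curve of
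degree $d$ with normal bundle $N$. Let $f:X\to\PP^r$ be the blow up along $C$,
and define $H$, $E$, $H_\eta$ and $\epsilon(C)>0$ as before. Let $\Phi$ be a
fibre of $\pi:E\to C$. Then $\Pic X=\mathbf ZH\oplus\mathbf ZE$, and we have
the standard relations (\cite{fu})
$$H^2\cdot E=0,\qquad H\cdot\Phi=0,\qquad H^r=(-E)^{r-2}\cdot\Phi=1,$$
$$H\cdot(-E)^{r-1}=-d,\qquad(-E)^r=\deg N.$$
Set
$$b=\eta^{r-2}d,\qquad e=\eta^{r-3}d,\qquad
\delta_\eta=E^2\cdot H_\eta^{r-2},\qquad\alpha_\eta=\min\{1,\sqrt e-b\}.$$
For $r=3$ this agrees with the notation of the introduction. The relations
give the following table of products.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &H^2&H\cdot E&E^2&\Phi\\ \hline
H_\eta^{r-2}&1&b&\delta_\eta&\eta^{r-2}\\
H\cdot H_\eta^{r-3}&1&0&-e&0
\end{array}
\end{equation}

Let $\eta\in(0,\epsilon(C))$ be rational. Since $H$ is nef, $H_\eta$ is ample.
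By restriction to a complete intersection surface, the Hodge index theorem
applies to the pairing $D\cdot D'\cdot H_\eta^{r-2}$. We get
\begin{equation}\label{eq:hodge}
\delta_\eta\le b^2<e.
\end{equation}
The first inequality is the index theorem for $H$ and $E$. The second holds
because $1-b^2/e=1-\eta b=H\cdot H_\eta^{r-1}>0$.

The next lemma is needed only for the improvement $\alpha=1$.

\begin{lem}\label{lem:small}
Let $r=3$ and $d\ge2$. Then $\epsilon(C)\le\frac12$. If
$\epsilon(C)>\frac13$, then $d\le3$ or $C$ is an elliptic quartic.
\end{lem}

\begin{proof}
If a line meets $C$ in a scheme of length $\ell\ge1$, then $H_\eta$ has degree
$1-\eta\ell$ on its proper transform, so $\epsilon(C)\le1/\ell$. This gives
the first claim. Suppose that $\epsilon(C)>\frac13$ and $d\ge4$. No line has
$\ell\ge3$, so $C$ is not planar, and projection from a point of $C$ embeds it
as a plane curve of degree $d-1$. Its genus is therefore $g=(d-2)(d-3)/2$.
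Castelnuovo's bound for nonplanar curves, $g\le(d-2)^2/4$
(\cite{ha}, IV.6.4), gives $d=4$ and $g=1$.
\end{proof}

\section{\bf Gonality of projective curves}

For the gonality only the case $\cE=\cO^2$, $c=0$ of the following
proposition is needed.

\begin{prop}\label{prop:key}
Let $\cE$ be a rank two bundle on $\PP^r$ with $c_1(\cE)=0$, $c_2(\cE)=c$ and
$H^0(\cE(-1))=0$. Let $A$ be a quotient line bundle of $\cE|_C$ such that
$H^0(\cE)\to H^0(A)$ is injective. Let $\eta\in(0,\epsilon(C))$ be rational,
put
$$q=c+\eta^{r-2}\max\{\deg A,0\},$$
and assume that $4q<\delta_\eta$. Then:

{\rm(i)} $q\ge\alpha(b-\alpha)$ for every $\alpha\le\alpha_\eta$;

{\rm(ii)} $q\ge b-1$ if $\eta\le\frac13$.
\end{prop}

\begin{proof}
Let $\cF$ be the kernel of the surjection $f^*\cE\to\pi^*A$. It is locally of
the form $\cO\oplus\cO(-E)$, hence a rank two bundle, and $H^0(\cF)=0$ by
hypothesis. As a sheaf on $X$, $\pi^*A$ has Chern character
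$E-\frac12E^2+(\deg A)\Phi+\cdots$, up to numerical equivalence. Hence
$$c_1(\cF)=-E,\qquad c_2(\cF)\equiv cH^2+(\deg A)\Phi,$$
and $\Delta(\cF)\cdot H_\eta^{r-2}\ge\delta_\eta-4q>0$. Proposition
\ref{prop:section} provides a divisor $D=xH-yE$ with
$(E-2D)\cdot H_\eta^{r-1}>0$, and a primitive section of $\cF(D)$. Its zeros
form an effective cycle, possibly zero, of class
$$Z=c_2(\cF)+D\cdot(D-E).$$

Since $(E-2D)^2=\Delta(\cF)+4Z$, both $E-2D$ and $H$ have positive square and
positive degree with respect to $H_\eta$. By the index theorem,
$(E-2D)\cdot H\cdot H_\eta^{r-2}>0$. In other words,
\begin{equation}\label{eq:s}
s:=x-yb<b/2.
\end{equation}
Away from $E$ our section is a section of $\cE(x)$. It extends across $C$, so
$x\ge0$. Then \eqref{eq:s} gives $y\ge0$. Finally $x\ge1$, because
$\cF(-yE)\subset\cF$ has no nonzero section.

Now intersect $Z$ with $H_\eta^{r-2}$ and with $H\cdot H_\eta^{r-3}$. Both
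products are nonnegative, so \eqref{eq:table} and $\delta_\eta\le b^2$ give
\begin{align}
0&\le q+x^2-(2y+1)xb+y(y+1)b^2=q-s(b-s),\label{eq:one}\\
0&\le c+x^2-y(y+1)e.\label{eq:two}
\end{align}
The function $t(b-t)$ increases for $t\le b/2$. By \eqref{eq:s} and
\eqref{eq:one}, therefore,
$$q\ge\alpha(b-\alpha)\quad\text{for every }\alpha\le s.$$
If $y=0$ then $s=x\ge1$, and both claims follow. Suppose that $y\ge1$.

(i) By \eqref{eq:hodge}, $c\le q<\delta_\eta/4<e$. So \eqref{eq:two} gives
$x\ge y\sqrt e$, whence $s\ge y(\sqrt e-b)\ge\sqrt e-b\ge\alpha_\eta$.

(ii) Since $q\ge c$, we may assume that $c\le b-1$. We have $e\ge b^2$ and
$e=b/\eta\ge3b$, so \eqref{eq:two} gives
$$x^2\ge y^2b^2+3yb-(b-1)\ge(yb+1)^2.$$
Thus $s\ge1$.
\end{proof}

\begin{thm}\label{thm:r}
Let $C\subset\PP^r$, $r\ge3$, and let $0<\eta\le\epsilon(C)$. Then
$$\gon(C)\ge\min\Big\{\frac{\delta_\eta}{4\eta^{r-2}},\
\alpha\Big(d-\frac\alpha{\eta^{r-2}}\Big)\Big\}$$
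for $\alpha=\alpha_\eta=
\min\{1,\sqrt{\eta^{r-3}d}\,(1-\eta\sqrt{\eta^{r-3}d})\}$.
If $\eta\le\frac13$, the same holds for $\alpha=1$.
\end{thm}

\begin{proof}
By continuity we may take $\eta$ rational and smaller than $\epsilon(C)$. A
morphism $C\to\PP^1$ of degree $k>0$ is a surjection $\cO_C^2\to A$ given by
two independent sections of a line bundle of degree $k$. Apply Proposition
\ref{prop:key} with $\cE=\cO^2$ and $q=\eta^{r-2}k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gon}]
Only the case $\alpha=1$, $\eta>\frac13$ is left, and it is trivial for a
line. For $d\ge2$, Lemma \ref{lem:small} gives $d-1/\eta\le d-2\le\gon(C)$.
\end{proof}

\begin{rem}
With $\eta=\epsilon(C)$ and $\alpha=\alpha_\eta$, Theorem \ref{thm:r} is
Theorem 4.1 of \cite{pa}, whose proof is written out there for $r=3$. The
intersection number which enters that proof and ours is
$$\delta_\eta=\eta^{r-3}\big(\eta\deg N-(r-2)d\big).$$
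The expansion printed in the arXiv version of \cite{pa} omits the factor
$r-2$. This makes no difference for space curves; for $r\ge4$ we read the
statement with the factor restored.
\end{rem}

\begin{exmp}\label{ex:ci}
Let $C\subset\PP^3$ be a smooth complete intersection of type $(m,n)$,
$m\ge n$. Since $|mH-E|$ has no base points, we may take $\eta=1/m$. Then
$\eta d=n$ and $\delta_\eta=n^2$. As $n^2/4\ge n-1$, Theorem \ref{thm:gon} with
$\alpha=1$ gives Lazarsfeld's bound $\gon(C)\ge m(n-1)$ in all cases. This
includes $m=n$, where $\alpha_\eta=0$.
\end{exmp}

\section{\bf Restriction of stable bundles}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Stability gives $H^0(\cE)=0$, and by hypothesis $\cE|_C$ has a quotient line
bundle of degree at most zero. So Proposition \ref{prop:key} applies with
$q=c_2(\cE)$. By continuity in $\eta$, this proves the theorem for
$\alpha\le\alpha_\eta$, and for $\alpha=1$ when $\eta\le\frac13$.

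If $\eta>\frac13$, then $d\le4$ by Lemma \ref{lem:small}, and
$\eta d-1\le\sqrt d-1\le1$ by \eqref{eq:hodge}. It is then enough to know that
$c_2(\cE)\ge1$. This is classical, and it also follows from the case just
proved. Indeed, $\cE$ is not stable on a line, and for a line the values
$\eta=\frac34$, $\alpha=\frac14$ give $c_2(\cE)\ge\frac18$.
\end{proof}

\begin{cor}
Let $\cE$ be a stable rank two bundle on $\PP^3$ with $c_1(\cE)=0$. Then $\cE$
is stable on every smooth complete intersection curve of type $(m,n)$ with
$m\ge n\ge c_2(\cE)+2$.
\end{cor}

\begin{proof}
Otherwise Theorem \ref{thm:res}, with $\alpha=1$ and the values of Example
\ref{ex:ci}, would give $c_2(\cE)\ge n-1$.
\end{proof}

\begin{rem}
Corollary 1.2 of \cite{pa} assumes in addition that
$m\ge\frac43n+\frac{10}3$ and that the surface of degree $m$ is smooth.
\end{rem}

\end{document}
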